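# Griffiths singularities on arbitrary networks with hubs, and algebraic order on modular hierarchical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Griffiths singularity found by Hinczewski on one fractal modular network occurs for the Ising ferromagnet on every network with an unbounded degree distribution, at every temperature. The Yang-Lee zeros fill the whole unit circle, and the degrees alone give a lower bound, of optimal order, on their number in each arc. We then find the exact order of the number of zeros near zero field in two classes of networks. On random scale-free networks with degree exponent $\gamma>3$ it is $\theta^{\gamma-1}$ throughout the paramagnetic phase. On scale-free hierarchical lattices with an arbitrary symmetric generator it is determined by the zero-field renormalization-group flow, whenever that flow is bounded. We establish the conjectured algebraic order of modular lattices, under a corrected condition on the generator. For the original network we obtain the exponents in closed form, with a logarithmic correction on the infinite-order transition line.

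## I. Introduction

Many real networks contain hubs, sites whose degree is far above the average [1], and in some the hubs organize a self-similar hierarchy of communities [2]. Hinczewski [3] solved the Ising model on one such network by an exact renormalization-group (RG) transformation. He found algebraic order at low temperatures, and at high temperatures a Griffiths singularity [4], with magnetization $M\sim H\ln(1/H)$. The corresponding scaling of the Yang-Lee zeros [5] was derived for uncoupled communities, and otherwise inferred from the computed magnetization. He conjectured that both phenomena hold on a large class of hierarchical lattices.

Related exact results concern particular lattices. Kaufman and Griffiths found infinite susceptibilities at high temperature in the Migdal-Kadanoff scheme [6]. On the diamond lattice, Bleher and Žalys proved that the zeros are dense on the circle [7]. Bleher, Lyubich and Roeder described their distribution there, for a field weighted by degree [8]. Critical phases of hierarchical networks have been classified by their RG flows [9]. For scale-free networks, a singular term with exponent $\gamma-1$ appears in Landau theory [10], and the zeros have been studied in the annealed approximation [11]. Results for arbitrary graphs include the monotonicity of the first zero in the couplings [12], its behavior under certain coverings [13], and the zero-free arc at bounded degree [14].

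Here we count zeros on an arbitrary graph. Suppose all couplings are at least $J>0$, and let $P_{\rm cum}(k)$ be the fraction of sites with at least $k$ distinct neighbors. We prove that the fraction of zeros in any arc $I$ of the unit circle satisfies

$$
\mu(I)\ \ge\ \frac{P_{\rm cum}(k)}{k},\qquad k=\frac{8\pi}{|I|\tanh J}. \tag{1}
$$

Neither modularity nor fractality is therefore needed for the singularity. On Barabási-Albert, planar and hierarchical scale-free networks the bound improves to $\mu(I)\ge c|I|^{\gamma-1}$. The same method gives matching upper and lower bounds near zero field, Eq. (9) for hierarchical lattices and Eq. (21) for random networks.

Section II describes the networks. Section III develops the RG transformation (III.A) and the phase diagram (III.B). It then counts the zeros on arbitrary graphs (III.C), hierarchical lattices (III.D) and random networks (III.E), and treats pair correlations (III.F). Section IV concludes. We write $f\asymp g$ when $f/g$ lies between positive constants. These constants, and those denoted $c$ and $C$, may depend on the couplings and on the family of networks.

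## II. Network Properties

### A. Construction procedure

*Hierarchical lattices:* Following Refs. [3,15], a generator is a finite connected graph with solid and dashed bonds, two terminals $a,a'$, and $q$ interior sites. Multiple bonds are allowed. Let $b$ be the number of solid bonds, and $d_u$ the number meeting site $u$. We make three assumptions:

- A symmetry of the generator exchanges the terminals, so that bonds need no orientation.
- No solid bond joins the two terminals.
- Each terminal meets $d\ge2$ solid bonds, so that hubs form.

The lattice $\mathcal G_0$ is one solid bond. Replacing every solid bond of $\mathcal G_t$ by the generator gives $\mathcal G_{t+1}$. Thus $\mathcal G_t$ is a *skeleton* $\mathcal G_{t-n}$ whose solid bonds have become copies of $\mathcal G_n$, called *level-$n$ blocks*. The generator of Ref. [3] is a double solid bond, a dashed bond and a double solid bond in series.

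*Random networks:* In the Chung-Lu model, $N$ sites receive independent positive weights with $\Pr(w>x)\asymp x^{1-\gamma}$ for large $x$. We take $\gamma>3$. Sites $i,j$ are joined independently with probability $\min\{1,w_iw_j/(N\,\mathbb Ew)\}$.

### B. Topological characteristics

*Size and degrees:* The lattice $\mathcal G_t$ has $N_t=2+q(b^t-1)/(b-1)$ sites. Solid degrees are multiplied by $d$ at each step, so $P_{\rm cum}(k)\asymp k^{1-\gamma}$ with $\gamma=1+\ln b/\ln d$.

*Fractal scaling:* Let $L$ be the least number of solid bonds on a path between the terminals. We call the generator *fractal* if $L\ge2$. The distance $D_n$ between the terminals of $\mathcal G_n$ obeys $LD_n\le D_{n+1}\le LD_n+C$, and every site is within $C\sum_{j\le n}D_j$ of a terminal. In the fractal case the diameter is therefore $\asymp L^n$, and the fractal dimension is $d_B=\ln b/\ln L$.

*Community structure:* We call the generator *modular* if removing its dashed bonds separates the two terminals.

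*Sparseness:* A network is $\Delta$-*sparse* if its bonds can be directed so that each site points to at most $\Delta$ neighbors. Planar networks are 3-sparse. Barabási-Albert networks and hierarchical lattices are $\Delta$-sparse with fixed $\Delta$, as one sees by directing bonds toward the older site.

*Local structure:* In the Chung-Lu model, the neighborhood of a random site, to any fixed radius, converges in distribution to a branching tree [16]. The root has $D$ children and every other site has an independent number distributed as $D'$. These variables are mixed Poisson, with parameter $w$ and its size-biased version respectively. Hence

$$
\Pr(D\ge k)\asymp k^{1-\gamma},\qquad \Pr(D'\ge k)\asymp k^{2-\gamma},\qquad \mathbb ED'=B\equiv\frac{\mathbb Ew^2}{\mathbb Ew}. \tag{2}
$$

## III. Ising Model on the Networks

### A. Renormalization-group transformation

The Hamiltonian is

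$$
-\beta\mathcal H=\sum_{\langle ij\rangle}J_{ij}s_is_j+\sum_ih_is_i,\qquad s_i=\pm1,\quad J_{ij}>0,
$$

with $h_i=H$ unless stated otherwise. On hierarchical lattices the coupling is $J$ on solid bonds and $K$ on dashed bonds.

We use three standard facts [17].

- Correlations in nonnegative fields are nonnegative and increase with the couplings (Griffiths inequalities).
- Gibbs measures with ordered boundary spins can be coupled so that all spins are ordered.
- At zero field, $\langle s_is_j\rangle$ is the probability that open bonds connect $i$ and $j$ in the random-cluster model. Given all other bonds, a bond of coupling $J$ is open with probability between $\tanh J$ and $2J$.

Let $Z_n(s,s')$ be the partition function of $\mathcal G_n$ with terminal spins $s,s'$ and an imaginary field $H=iy$ on its interior sites. Reversing all spins conjugates it, so by symmetry $Z_n(+,-)$ is real. For small $y$ we may therefore write

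$$
Z_n(s,s')=e^{g_n}\exp\big[\tilde J_nss'+i\phi_n(s+s')\big] \tag{3}
$$

with real parameters, starting from $\tilde J_0=J$ and $\phi_0=0$. One RG step sums over the interior of the generator, where site $u$ receives the additional field $id_u\phi_n$. This map is analytic near $\phi=y=0$, and by parity

$$
\begin{aligned}
\tilde J_{n+1}&=F(\tilde J_n)+O(\phi_n^2+y^2),\\
\phi_{n+1}&=\lambda(\tilde J_n)\phi_n+\omega(\tilde J_n)y+O(|\phi_n|^3+|y|^3).
\end{aligned} \tag{4}
$$

The coefficients are zero-field averages on the generator:

$$
\tanh F=\langle s_as_{a'}\rangle,\qquad
\lambda=\tfrac12\sum_ud_u\langle s_u\rangle_{++},\qquad
\omega=\tfrac12\sum_{u\ne a,a'}\langle s_u\rangle_{++}. \tag{5}
$$

Subscripts indicate fixed terminal spins.

*Comparison of eigenvalues:* For all $J\ge0$,

$$
2\le d\le\lambda<b,\qquad 0\le F'\le\lambda. \tag{6}
$$

The first chain follows from $\sum_ud_u=2b$, since some interior site has $d_u>0$. For the second, $F'\ge0$ by the Griffiths inequalities, and

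$$
2F'=\sum_{\text{solid }uu'}\big(\langle s_us_{u'}\rangle_{++}-\langle s_us_{u'}\rangle_{+-}\big).
$$

Couple the two measures so that $s\ge\hat s$. Then $s_us_{u'}-\hat s_u\hat s_{u'}\le(s_u-\hat s_u)+(s_{u'}-\hat s_{u'})$. Since $\sum_ud_u\langle s_u\rangle_{+-}=0$ by symmetry, we get $F'\le\lambda$.

*Control of the flow:* The zero-field flow $J_{n+1}=F(J_n)$, $J_0=J$, is monotone and has a limit $J^*\in[0,\infty]$. Let $2m_n$ be the total interior magnetization of $\mathcal G_n$ at zero field with both terminals up. Then $m_0=0$ and

$$
m_{n+1}=\lambda(J_n)m_n+\omega(J_n),\qquad m_n\asymp\prod_{j<n}\lambda(J_j)\quad(n\ge1). \tag{7}
$$

In particular $2m_n\le m_{n+1}\le Cm_n$ for $n\ge1$.

Suppose $J^*<\infty$, and put $x_n=m_ny$ with $y\ge0$. There are constants $\epsilon,C_1,C_2$ such that, if $n\ge1$ and $x_n\le\epsilon$, then Eq. (3) is valid and

$$
|\tilde J_n-J_n|\le C_1x_n^2,\qquad |\phi_n-x_n|\le C_2x_n^3\le x_n/2. \tag{8}
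$$

For $n=1$ this is Eq. (4). Assume it at level $n$, with $C_1\epsilon\le1$, and write $\lambda=\lambda(J_n)$. By Eqs. (4) and (6), the two errors at level $n+1$ are at most

$$
(\lambda C_1+C)x_n^2\qquad\text{and}\qquad(\lambda C_2+CC_1+C)x_n^3 .
$$

Here $C$ is independent of $n,C_1,C_2$, because the $J_n$ are bounded and $y\le x_n/m_1$. Since $x_{n+1}\ge\lambda x_n$ and $\lambda\ge2$, these errors are at most $(C_1/2+C)x_{n+1}^2$ and $(C_2/4+CC_1+C)x_{n+1}^3$. The induction closes if we choose $C_1$ large, then $C_2$ large, then $\epsilon$ small.

### B. Phase diagram and critical properties

*Phases:* Take a modular fractal generator, fix $K/J$, and set $T=1/J$. Then $J^*<\infty$ at every $T>0$, and there is a finite $T_c$ such that $J^*>0$ exactly when $T\le T_c$. Moreover, $T_c>0$ if and only if no single solid bond separates the terminals. Section III.F shows that $J^*>0$ gives algebraic order.

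To prove boundedness, reverse all spins in the solid-bond component of $a'$. This affects only dashed bonds, so $F\le CK$.

At high temperature, a union bound over paths in the random-cluster model gives $\tanh F\le CJ^L$, uniformly in $K$. A neighborhood of zero therefore flows to zero, with $J_n\le Ce^{-cL^n}$. The set of temperatures with $J^*=0$ is thus open and contains all large $T$. It is an interval by the Griffiths inequalities.

If one solid bond separates the terminals, then $\langle s_as_{a'}\rangle$ factorizes across it. This gives $F(J)<J$ for all $J>0$, so $T_c=0$. Otherwise the terminals are connected unless a dashed bond or two solid bonds are closed, whence

$$
1-\tanh F(J)\le b^2(1-\tanh J)^2+C(1-\tanh K).
$$

Any sufficiently large $\hat J$ then satisfies $F(\hat J)\ge\hat J$ once $K$ is large. Thus $J^*\to\infty$ as $T\to0$, and $T_c>0$.

Ref. [3] asks only that cutting the dashed bonds break the generator into pieces. This is not sufficient. Add to the solid diamond a third branch of two dashed bonds. The resulting lattice contains the diamond lattice on a positive fraction of its sites, and so has spontaneous magnetization at low temperature [8].

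*Scaling law:* Write the zeros of the partition function as $e^{-2H}=e^{i\theta}$, and let $\mathcal N(\theta)$ be the limiting fraction with angle between $0$ and $\theta$. For every generator of Sec. II.A, modular or not, and all couplings with $J^*<\infty$, we prove in Sec. III.D that

$$
\mathcal N(\theta)\asymp b^{-n(\theta)},\qquad n(\theta)=\max\{n:\ m_n\theta\le1\}, \tag{9}
$$

as $\theta\to0$. For modular generators the constants are uniform on compact sets of $J,K>0$, including across $T_c$.

By Eqs. (6) and (7), with $\lambda^*=\lambda(J^*)$,

$$
\lim_{\theta\to0}\frac{\ln\mathcal N}{\ln\theta}=p\equiv\frac{\ln b}{\ln\lambda^*},\qquad 1<p\le\gamma-1. \tag{10}
$$

This is the exponent expected from the linearized RG. If $F'(J^*)<1$ or $J=J^*$, then $m_n\asymp\lambda^{*n}$, and so $\mathcal N\asymp\theta^p$. This includes the disordered phase of every fractal generator. There $p=\gamma-1$ if no dashed bond meets a terminal.

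Suppose instead that $F'(J^*)=1$, $F''(J^*)\ne0$ and $J\ne J^*$. Expanding the recursion for $1/(J_n-J^*)$ gives $J_n-J^*=-2/(F''n)+O(n^{-2}\ln n)$. Hence $m_n\asymp\lambda^{*n}n^\zeta$ and

$$
\mathcal N\asymp\theta^p[\ln(1/\theta)]^{p\zeta},\qquad \zeta=-\frac{2\lambda'}{\lambda F''}\bigg|_{J^*}. \tag{11}
$$

*Magnetization:* On any network, factorizing the partition function over its zeros gives, for $H>0$,

$$
M(H)=\int\frac{\sinh2H\,d\mu(\theta)}{\cosh2H-\cos\theta}
=\frac{\sinh2H}{2}\int\frac{d\mu(\theta)}{\sinh^2H+\sin^2(\theta/2)}. \tag{12}
$$

For small $H$ the kernel is $\asymp H/(H^2+\theta^2)$ on $|\theta|\le\pi$. Thus $p>1$ rules out spontaneous magnetization. If $\mathcal N\asymp\theta^p$, then $M\asymp H^{p-1}$ for $p<2$, so that $\delta=1/(p-1)$. For $p=2$ we get $M\asymp H\ln(1/H)$.

For larger $p$, expand the last integrand in powers of $\sinh^2H$ and apply monotone convergence to each successive remainder. This shows that $M$ has a Taylor expansion through order $H^{2j-1}$ if and only if $\int\theta^{-2j}d\mu<\infty$, which here means $2j<p$.

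*The original network:* Here $b=4$ and $d=L=2$. With $\tau=\tanh2J$ and $\kappa=\tanh K$, Eq. (5) reads

$$
\tanh F=\kappa\tau^2,\qquad \lambda=2+\frac{2\tau(1+\kappa)}{1+\kappa\tau^2}.
$$

Above $T_c$ we have $\lambda^*=2$. This proves $\mathcal N\asymp\theta^2$ and $M\asymp H\ln(1/H)$ for coupled communities. Below $T_c$, $v=\tanh J^*$ is the larger root in $(0,1)$ of $(1+v^2)^2=4\kappa v$. This fixed point has $F'<1$, and

$$
\lambda^*=2+\frac{4v+(1+v^2)^2}{(1+v)(1+v^2)},\qquad \delta=\frac{\ln\lambda^*}{\ln(4/\lambda^*)}. \tag{13}
$$

On the second-order line of Ref. [3], the same formulas hold with the smaller root.

On the infinite-order line the roots merge at $v=1/\sqrt3$, $\kappa=4/(3\sqrt3)$, and $J>J^*$. There $\lambda^*=5(3+\sqrt3)/6$. We may compute $\zeta$ in the variable $v$, in which the RG map has second derivative $-3\sqrt3/2$ and $d\lambda/dv=(7-3\sqrt3)/4$. The critical isotherm is therefore

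$$
M\asymp H^{p-1}[\ln(1/H)]^{p\zeta},\qquad p=\frac{\ln4}{\ln[5(3+\sqrt3)/6]},\qquad \zeta=\frac{10\sqrt3-16}{15}. \tag{14}
$$

### C. Griffiths singularities

Consider now any finite ferromagnet and any set $A$ of sites, and put $J_{jA}=\sum_{a\in A}J_{ja}$. The number $\nu(I)$ of zeros in an arc $I$, counted with multiplicity, satisfies

$$
\nu(I)\ \ge\ \frac{|I|}{2\pi}\,W(A)-|A|,\qquad W(A)=|A|+\sum_{j\notin A}\tanh J_{jA}. \tag{15}
$$

The idea is that fixing one spin changes the phase of the partition function by at most $\pi/2$, whatever its degree. Yet every neighbor of that spin then makes the phase advance at a definite rate.

*Proof of the counting bound:* Let $Z_A$ be the partition function restricted to $s_a=+1$ on $A$. Up to a positive constant and the factor $\exp\sum_Ah_a$, it is the partition function of the remaining sites in the fields $h_j+J_{jA}$. The Lee-Yang theorem [5] states that a ferromagnetic partition function is nonzero when all fields have positive real part. In that region we define $\arg Z_A$ continuously, with value zero at real fields.

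We first recall a standard consequence of the theorem (see, e.g., Refs. [13,18]). For $j\notin A$, write $Z_A=Z_{A\cup j}(1+r)$. Then $r=\rho\,e^{-2(h_j+J_{jA})}$, with $\rho$ independent of $h_j$. If $|\rho|>1$, some $h_j$ with $\operatorname{Re}h_j+J_{jA}>0$ would make $Z_A$ vanish. Hence, for fields with positive real part,

$$
|r|<e^{-2J_{jA}}\le1. \tag{16}
$$

It follows that

$$
\frac{\partial\arg Z_A}{\partial\operatorname{Im}h_j}=\operatorname{Re}\frac{1-r}{1+r}\ge\frac{1-|r|}{1+|r|}\ge\tanh J_{jA}. \tag{17}
$$

For $j\in A$ this derivative equals one. Also $|\arg(1+r)|<\pi/2$, so fixing the spins of $A$ one at a time gives $|\arg Z-\arg Z_A|\le\pi|A|/2$.

Set $H=x+i\theta/2$ and let $\Phi_A(\theta)=\lim_{x\downarrow0}\arg Z_A$. As $\theta$ increases, $\Phi_\emptyset$ gains $\pi$ at each zero and is otherwise constant. Thus $\Phi_\emptyset=\pi\nu(\theta)$, where $\nu(\theta)$ counts zeros from $0$ to $\theta$, with weight one half at the endpoint. We obtain

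$$
|\pi\nu(\theta)-\Phi_A(\theta)|\le\frac\pi2|A|. \tag{18}
$$

By Eq. (17), $\Phi_A$ increases by at least $|I|W(A)/2$ across $I$. Applying Eq. (18) at both ends proves Eq. (15) for closed arcs. Open arcs follow by approximation from inside.

*Bounds from the degrees:* Suppose all couplings are at least $J$. Call a site *covered* if it lies in $A$ or has a neighbor in $A$. If $S$ sites are covered, then $W(A)\ge S\tanh J$. Already a single site of degree $k$ forces every gap between zeros to be at most $2\pi/(k\tanh J)$.

To prove Eq. (1), start with $A$ empty. While some site has at least $k/2$ uncovered neighbors, add it to $A$. At the end $|A|\le2S/k$, and at most $Sk/2$ neighboring pairs consist of a covered and an uncovered site. An uncovered site of degree at least $k$ belongs to more than $k/2$ of these pairs. There are therefore at most $S$ such sites, so $NP_{\rm cum}(k)\le2S$. For $k$ as in Eq. (1), the counting bound gives

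$$
\nu(I)\ge\frac{4S}k-\frac{2S}k\ge\frac{NP_{\rm cum}(k)}k .
$$

On a $\Delta$-sparse network, take instead all sites of degree at least $k$ as $A$. At least $k-\Delta$ neighbors point to each of them, so $S\ge|A|(k-\Delta)/\Delta$. Equation (15) yields

$$
\mu(I)\ge P_{\rm cum}(k),\qquad k=\frac{6\pi\Delta}{|I|\tanh J}. \tag{19}
$$

*Thermodynamic limit:* Take any sequence of networks, and pass to a subsequence along which $\mu$ and $P_{\rm cum}$ converge. Equations (1) and (19) persist for closed arcs. If the limiting $P_{\rm cum}(k)$ is positive for all $k$, the zeros fill the circle at every temperature.

In that case $M$ is not analytic at $H=0$. If it were, the last integral in Eq. (12) would continue to a real analytic function of $\sinh^2H$ near zero. Stieltjes inversion would then give $\mu=0$ near $\theta=0$, a contradiction. This conclusion includes Erdős-Rényi networks of fixed mean degree. By contrast, when all degrees are at most $k$ and all couplings equal $J$, there is a zero-free arc about $\theta=0$ for $(k-1)\tanh J<1$ [14].

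*Optimality:* If $P_{\rm cum}(k)\asymp k^{1-\gamma}$, our bounds have orders $|I|^\gamma$ in general and $|I|^{\gamma-1}$ on sparse networks. Neither exponent can be improved for $\gamma>2$. A component with $s$ sites has $Z\propto\langle\cos(\theta\sum_is_i/2)\rangle>0$ for $|\theta|<\pi/s$. It also has at most $Cs\theta$ zeros in $[0,\theta]$, by Eq. (12) and $M(\theta)\le1$. So $\mathcal N(\theta)$ is at most $C\theta$ times the fraction of sites in components of size at least $\pi/\theta$. This is $O(\theta^\gamma)$ for disjoint complete graphs and $O(\theta^{\gamma-1})$ for disjoint stars.

### D. Yang-Lee zeros on hierarchical lattices

We now prove Eq. (9). On a connected graph with $A\ne\emptyset$, $Z_A$ remains nonzero when the fields satisfy only $\operatorname{Re}h_i\ge0$. Indeed, Eq. (16) gives $|Z_A|\ge(1-e^{-2J_{jA}})|Z_{A\cup j}|$ by continuity, and we can add neighbors of $A$ until all spins are fixed. Thus $\arg Z_A$ is single-valued and continuous on the convex set of positive couplings and such fields.

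Let $\Psi_n(y)$ be the continuous argument of $Z_n(+,+)$, with $y=\theta/2$. Take the skeleton sites of $\mathcal G_t$ as $A$. The blocks decouple, so $\Phi_A=N_{t-n}y+b^{t-n}\Psi_n$. Dividing Eq. (18) by $N_t$, we find that every limit point $\mathcal N$ of $\nu(\theta)/N_t$ satisfies

$$
\Big|\pi b^n\mathcal N(\theta)-y-\frac{b-1}{q}\Psi_n(y)\Big|\le\frac\pi2 . \tag{20}
$$

Since $n$ is arbitrary, the limit exists.

*Upper bound:* Choose the largest $n$ with $m_ny\le\epsilon$. It differs from $n(\theta)$ by a bounded amount. Equations (7) and (8) give $c\le\phi_n\le C$. As $\Psi_n=2\phi_n$, Eq. (20) gives $\mathcal N\le Cb^{-n}$.

*Lower bound:* First note that $\tilde J_n>0$. Otherwise $e^hZ_n(+,+)+e^{-h}Z_n(+,-)$ would vanish for some $h$ with $\operatorname{Re}h\ge0$, which we have just excluded.

Now decimate the level-$n$ blocks of $\mathcal G_{n+l}$. Up to a positive factor, $Z_{n+l}(+,+)$ becomes the partition function of a ferromagnet on $\mathcal G_l$ with both terminals up. Its couplings are $\tilde J_n$ and $K$. Its fields are imaginary with nonnegative imaginary parts, and each terminal carries the field $id^l\phi_n$.

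These parameters vary continuously as $y$ increases from zero, so $\Psi_{n+l}$ equals the single-valued argument of this ferromagnet. We can evaluate that argument by raising the fields from zero at fixed couplings. By Eq. (17) the interior sites contribute nonnegatively, and therefore

$$
\Psi_{n+l}\ge2d^l\phi_n\ge cd^l .
$$

Fix $l$, independently of $\theta$, so that $(b-1)cd^l/q\ge\pi$. Equation (20) at level $n+l$ gives $\mathcal N\ge\frac12b^{-n-l}$, which proves Eq. (9).

For a given generator, the constants depend only on upper bounds for $K$ and $\sup_nJ_n$ and a lower bound for $m_1$. This gives the stated uniformity.

### E. Yang-Lee zeros on random networks

On the Chung-Lu network with coupling $J$, the paramagnetic phase is $B\tanh J<1$ [19]. Throughout this phase, every limit point of $\mathbb E\nu(\theta)/N$ obeys

$$
\mathcal N(\theta)\asymp\theta^{\gamma-1}. \tag{21}
$$

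By Sec. III.B, the zero-field susceptibility of order $2j-1$ is therefore finite exactly when $2j<\gamma-1$.

For the lower bound, let $A$ be the sites of degree at least $k$. By Eq. (2), they form a fraction $O(k^{1-\gamma})$ of the network and cover a fraction at least $ck^{2-\gamma}$. Apply Eq. (15) with $k=C/\theta$ and $C$ large. The upper bound takes two steps.

*A deterministic estimate:* We use Weitz's self-avoiding-walk recursion [20], applied to Yang-Lee zeros in Ref. [14]. Choose $0<\alpha<\pi/4$ so small that

$$
\bar v=\frac{\sinh2J}{\cosh2J+\cos2\alpha}<1
$$

satisfies $B\bar v<1$. Let $X_j^A$ be the sum of $\bar v^{\,\text{length}}$ over self-avoiding paths that start at $j$ and avoid $A$, including the path of length zero. If $yX_j^A\le\alpha$ for all $j\notin A$, then

$$
\pi\nu(2y)\le\Big(\frac\pi2+y\Big)|A|+2y\sum_{j\notin A}J_{jA}X_j^A . \tag{22}
$$

To see this, delete any set $A'\supseteq A$, and give the remaining sites fields with imaginary part $y$ and arbitrary real parts. We claim that the partition function is nonzero, and that $\langle s_j\rangle=\tanh f_j$ with $|\operatorname{Im}f_j|\le yX_j^{A'}$.

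We use induction on the number of remaining sites. Reversing $s_j$ changes an extra field on each neighbor from $-J$ to $J$. Making these changes one at a time gives

$$
f_j=h_j+\sum_{i\sim j}\xi(\hat f_i),\qquad \xi(f)=\frac12\ln\frac{\cosh(f+J)}{\cosh(f-J)}.
$$

Here $\hat f_i$ is the effective field at $i$ with $j$ also deleted and some real fields shifted. In the strip $|\operatorname{Im}f|\le\alpha$, we have $|\xi'|=\sinh2J/|\cosh2f+\cosh2J|\le\bar v$. Hence

$$
|\operatorname{Im}f_j|\le y\Big(1+\bar v\sum_{i\sim j}X_i^{A'\cup j}\Big)=yX_j^{A'}\le\alpha .
$$

In particular $1+e^{2f_j}\ne0$, which completes the induction.

With $A$ deleted and purely imaginary fields up to $iy$, the partition function is real and nonzero, so its argument is zero. Now raise the real fields from $0$ to $J_{jA}$. Since $|\operatorname{Im}\tanh f_j|\le\tan|\operatorname{Im}f_j|\le2yX_j^A$, the argument changes by at most the last term of Eq. (22). Restoring the factor $e^{iy|A|}$ and using Eq. (18) proves the estimate.

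*Choice of the fixed spins:* Put $k=\epsilon_0/y$, with $\epsilon_0$ chosen below. Let $A_0$ be the sites of degree above $k$, and $A_1$ the other sites with $yX_j^{A_0}>\alpha$. Then Eq. (22) applies to $A=A_0\cup A_1$. For a random site $o$ it gives

$$
\frac{\mathbb E\nu}{N}\le C\,\mathbb E\Big[\mathbf 1_{o\in A_0}\Big(1+\sum_{j\sim o}\min\{\alpha,yX_j^{\{o\}}\}\Big)\Big]+Ck\Pr(o\in A_1). \tag{23}
$$

Fix $B<B'<1/\bar v$. With probability tending to one, the first two empirical moments of the weights are close to their means. The exceptional event is negligible because $\nu\le N$. Given such weights, the mean number of self-avoiding paths of length $l$ from $o$ is at most $CB'^{\,l}$, by multiplying bond probabilities. Paths longer than $R$ thus contribute $O((B'\bar v)^R)$ in mean. The bracket in Eq. (23) is at most $1+\alpha\deg o$, which has bounded second moment. Letting $N\to\infty$ and then $R\to\infty$, we may bound Eq. (23) on the branching tree, with the threshold for $A_1$ lowered to $\alpha/2$.

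On the tree, the first expectation is at most

$$
\Pr(D>k)+\frac{y\,\mathbb E[D\,\mathbf 1_{D>k}]}{1-B\bar v}=O(y^{\gamma-1}).
$$

For the second term, the path sum below a nonroot site is dominated by the recursively defined variable $Y=1+\bar v\sum_{i=1}^{\hat D}Y_i$, where $\hat D=\min(D',k)$. Choose $0<\sigma<\min(1,\gamma-3)$, so that $\mathbb ED'^{\,1+\sigma}<\infty$. For $0\le x\le x_0\equiv\sigma\ln k/(2k)$, convexity gives $e^{x\hat D}-1\le(\hat D/k)^\sigma k^{\sigma/2}$. Using $e^z\le1+ze^z$, we obtain for large $k$

$$
\mathbb Ee^{x\hat D}\le1+x\big(B+k^{-\sigma/2}\,\mathbb ED'^{\,1+\sigma}\big)\le e^{B'x}.
$$

Set $c_0=1-B'\bar v$. Induction on the depth of the tree gives $\mathbb Ee^{c_0xY}\le e^{c_0x+B'\bar vx}=e^x$ for $0\le x\le x_0$. A root outside $A_0$ has at most $k$ children, so Markov's inequality gives

$$
\Pr\big(o\notin A_0,\ yX_o^{A_0}>\alpha/2\big)\le e^{(k+1)x_0-c_0x_0\alpha/(2y)}\le k^{\,1-c_0\sigma\alpha/(4\epsilon_0)}.
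$$

For small enough $\epsilon_0$ this is at most $k^{-\gamma}$. The second term of Eq. (23) is then also $O(y^{\gamma-1})$, which proves Eq. (21).

### F. Pair correlations

We return to modular fractal lattices at $H=0$. Take two distinct level-$n$ blocks, of linear size $\ell=L^n$, with terminals $a,a'$ and $e,e'$. Let $G$ be the average of $\langle s_is_j\rangle$ over interior sites $i$ of the first block and $j$ of the second. This is a block-averaged version of the correlation function of Ref. [3].

Given the skeleton spins, the blocks are independent, and the first has mean total spin $m_n(s_a+s_{a'})$. Hence

$$
G=\Big(\frac{m_n}{N_n-2}\Big)^2\big\langle(s_a+s_{a'})(s_e+s_{e'})\big\rangle, \tag{24}
$$

where the last average is taken on the skeleton with couplings $J_n$ and $K$.

For $T\le T_c$ we have $J_n\ge\min(J,J^*)>0$. If the blocks are a bounded number of skeleton bonds apart, the Griffiths inequalities bound the last average below by a positive constant. Uniformly in $t$,

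$$
G\asymp\Big(\frac{m_n}{b^n}\Big)^2=\ell^{-\eta+o(1)},\qquad \eta=\frac{2\ln(b/\lambda^*)}{\ln L}>0. \tag{25}
$$

More precisely, $G\asymp\ell^{-\eta}$ if $F'(J^*)<1$ or $J=J^*$, and $G\asymp\ell^{-\eta}(\ln\ell)^{2\zeta}$ in the marginal case of Eq. (11). When $p<2$, this proves the scaling relation $\eta=2d_B/(1+\delta)$. As $T\to0$, we have $\lambda^*\to b$ and $\eta\to0$. On the original network $\eta=4-2\log_2\lambda^*$, with $\lambda^*$ given by Eq. (13).

For $T>T_c$, suppose the blocks share no terminal and are not joined by a path of dashed skeleton bonds. Decimate both blocks, and every maximal block of level at least $n$ that contains neither. At most $2b$ solid bonds of coupling $J_j$ remain for each $j\ge n$. A random-cluster connection between the two pairs of terminals must use one of them. Therefore

$$
G\le C\sum_{j\ge n}J_j\le Ce^{-c\ell}.
$$

The decay thus changes from exponential to algebraic exactly at $T_c$.

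## IV. Conclusions

The two phenomena of Ref. [3] have separate causes. The Griffiths singularity requires only an unbounded degree distribution. It is present at every temperature, and the zeros that produce it occupy every arc of the circle. Algebraic order comes from the community structure: on a fractal lattice whose dashed bonds separate the terminals, it occurs exactly when no single solid bond also separates them. Fixing a suitable set of spins reduces both problems to estimating a phase, and gives the exact order of the integrated density of zeros.

Our estimates do not determine the amplitudes in Eqs. (9) and (21), or whether the zeros have a density in the ordinary sense. Generators without a symmetry exchanging the terminals, for which the magnetic eigenvalue becomes a matrix, are also left open.
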